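\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Lf}{\mathbf{L}}
\newcommand{\Sf}{\mathbf{S}}
\newcommand{\Pf}{\mathbf{P}}
\newcommand{\Nf}{\mathbf{N}}
\newcommand{\Ef}{\mathbf{E}}
\newcommand{\Ff}{\mathbf{F}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\gf}{\mathbf{g}}
\newcommand{\hf}{\mathbf{h}}
\newcommand{\uf}{\mathbf{u}}
\newcommand{\vf}{\mathbf{v}}

\title[Strichartz estimates and blowup stability]{A short proof of Strichartz
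estimates and blowup stability for energy critical wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wallauch's Strichartz estimates for the radial energy
critical wave equation linearised at the ODE blowup, in all dimensions $d\geq 3$
and including the endpoints. The argument combines the Fourier transform in space
with two elementary ODE bounds and uses no spectral theory. We also deduce the
stability of the ODE blowup in the energy space for $3\leq d\leq 6$.
\end{abstract}
\maketitle

\section{Introduction}
Let $d\geq 3$. This paper is about radial solutions of the Cauchy problem
\begin{equation}\label{eq:nlw}
\begin{cases}
(\partial_t^2-\Delta)u=|u|^{\frac{4}{d-2}}u\\
u[0]=(f,g),
\end{cases}
\end{equation}
where $u[t]=(u(t,\cdot),\partial_tu(t,\cdot))$. Throughout, we abbreviate
\[
\ell:=\frac d2,\qquad \kappa:=\ell(\ell+1)=\frac{d^2+2d}{4},\qquad
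q_*:=\frac{2d}{d-3},
\]
with $q_*=\infty$ if $d=3$. Implicit constants depend only on $d$.

For each $T>0$, Eq.~\eqref{eq:nlw} is solved by the ODE blowup
\[
u^T(t)=c_d(T-t)^{1-\ell},\qquad c_d=\left(\frac{d(d-2)}{4}\right)^{\frac{d-2}{4}},
\]
and one asks whether this family is stable, inside the lightcone
$\Gamma_T=\{(t,x):0\leq t<T,\ |x|\leq T-t\}$, under perturbations of small energy.
The similarity coordinates
\[
\tau=\log\frac{T}{T-t},\qquad y=\frac{x}{T-t}
\]
straighten $\Gamma_T$ to a cylinder over the unit ball $\B^d_1$. As a function of
$(\tau,y)$, the rescaled perturbation
\begin{equation}\label{eq:Phi}
\Phi=\Big((T-t)^{\ell-1}(u-u^T),\ (T-t)^{\ell}\,\partial_t(u-u^T)\Big)
\end{equation}
obeys $\partial_\tau\Phi=\widehat\Lf\Phi+\Nf(\Phi_1)$, where $\Nf$ collects the
nonlinear terms and
\[
\widehat\Lf\begin{pmatrix}f_1\\ f_2\end{pmatrix}
=\begin{pmatrix}
-y\cdot\nabla f_1-(\ell-1)f_1+f_2\\
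\Delta f_1-y\cdot\nabla f_2-\ell f_2+\kappa f_1
\end{pmatrix}.
\]
Let $\Hc$ be the space of radial pairs in $H^1\times L^2(\B^d_1)$, and let
$D(\widehat\Lf)$ consist of the radial pairs in
$C^2\times C^1(\overline{\B^d_1})$. We call $(p,q)$ \emph{admissible} if
\[
p\in[2,\infty],\qquad q\in\Big[\frac{2d}{d-2},\frac{2d}{d-3}\Big],\qquad
\frac1p+\frac dq=\frac d2-1.
\]
Our purpose is to give a simple proof of the following theorem of Wallauch
\cite[Theorem 1.1]{Wal22}. The cases $d=3$ and $d=5$ are due to Donninger
\cite{Don17} and to Donninger and Rao \cite{DonRao20}.

\begin{thm}\label{thm:strichartz}
Let $d\geq3$. The operator $\widehat\Lf$ has a closure $\Lf$, which is the
generator of a strongly continuous semigroup $\Sf$ on $\Hc$. There is a bounded
projection $\Pf$ of $\Hc$ onto the span of the constant pair $\gf=(1,\ell)$ with
\[
\Sf(\tau)\Pf=\Pf\Sf(\tau)=e^\tau\Pf,\qquad\tau\geq0,
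\]
so that in particular $\|\Sf(\tau)\Pf\ff\|_\Hc\lesssim e^\tau\|\ff\|_\Hc$. For
every admissible pair $(p,q)$ and all $\ff\in\Hc$,
\begin{equation}\label{eq:hom}
\|[\Sf(\tau)(\I-\Pf)\ff]_1\|_{L^p_\tau(\R_+)L^q(\B^d_1)}
\lesssim\|(\I-\Pf)\ff\|_\Hc.
\end{equation}
For the same pairs, every interval $I=[0,\tau_0)$ with $\tau_0\leq\infty$, and all
$\hf\in L^1(I,\Hc)$,
\begin{equation}\label{eq:inhom}
\left\|\int_0^\tau[\Sf(\tau-\sigma)(\I-\Pf)\hf(\sigma)]_1\,d\sigma
\right\|_{L^p_\tau(I)L^q(\B^d_1)}\lesssim\|(\I-\Pf)\hf\|_{L^1(I,\Hc)}.
\end{equation}
\end{thm}

Some comments are in order.
\begin{itemize}
\item The projection $\Pf$ is given by an explicit formula, see
\eqref{eq:Lambda}. It agrees with the spectral projection used in \cite{Wal22}.
This follows from Lemma \ref{lem:energy}, which is not needed for either of our
theorems.
\item As in \cite{Wal22}, all functions are radial. Without any symmetry the
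statement is false, because the Lorentz boosts give $d$ independent stationary
solutions $(y_j,\ell y_j)$, and a projection of rank one cannot remove their span.
\item We exploit that the potential $\kappa$ does not depend on $y$. Our argument
does not cover the variable potentials that the resolvent method can handle
\cite{Wal24}.
\end{itemize}

We also prove the nonlinear application \cite[Theorem 1.2]{Wal22}. Solutions are
real valued and are understood as in that paper, see Definition \ref{def:sol}.

\begin{thm}\label{thm:stability}
Let $3\leq d\leq6$. There are $M>1$ and $\delta_0>0$ with the following property.
If $0<\delta<\delta_0$ and the radial data $(f,g)$ satisfy
\[
\|(f,g)-u^1[0]\|_{H^1\times L^2(\B^d_{1+\delta})}\leq\frac\delta M,
\]
then for some $T\in[1-\delta,1+\delta]$ Eq.~\eqref{eq:nlw} has a unique solution
$u$ in $\Gamma_T$, and
\begin{equation}\label{eq:stab}
\int_0^T\|u(t,\cdot)-u^T(t)\|^2_{L^{\frac{2d}{d-3}}(\B^d_{T-t})}\,dt\leq\delta^2.
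\end{equation}
\end{thm}

\subsection{Outline of the proof of Theorem \ref{thm:strichartz}}
The argument has three steps.
\begin{itemize}
\item We undo the similarity coordinates. With $T=1$ and $s=1-t=e^{-\tau}$, the
linearised equation is $(\partial_s^2-\Delta)u=\kappa s^{-2}u$. It makes sense on
all of $\R^d$, and we define $\Sf$ by extending the data, solving, and restricting
to the cone. On $\R^d$ the equation is translation invariant, so the Fourier
transform reduces it to an ODE in $s$.
\item A mode of large frequency $|\xi|$ agrees with a free wave up to a relative
error $(s|\xi|)^{-1}$ as long as $s|\xi|\geq1$. Afterwards it agrees with a
multiple of $s^{-\ell}$ up to a relative error $(s|\xi|)^2$. Each statement takes
a few lines to prove.
\item For radial data, $e^{ix\cdot\xi}$ may be replaced by $\cos(x\cdot\xi)$,
which equals $1+O(s^2|\xi|^2)$ in the cone. Thus, although all modes grow, in the
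cone they all grow like the same function $s^{-\ell}$. Integration in $\xi$ gives
\[
[\Sf(\tau)\ff]_1=\text{free wave}+e^\tau\Lambda\ff+\text{remainder}
\]
with a scalar $\Lambda\ff$. The contribution of a frequency to the remainder
decays exponentially in $|\tau-\log|\xi||$, so Plancherel's theorem shows that the
remainder is square integrable in $\tau$. We set $\Pf\ff=(\Lambda\ff)\gf$.
\end{itemize}
Apart from textbook facts, the only input is the Strichartz estimate for the free
wave equation.

\subsection{Related results}
The proofs in \cite{Don17,DonRao20,Wal22} share one scheme. They determine the
unstable spectrum of $\Lf$, construct the Green function of $\lambda-\Lf$ with
symbol bounds as $|\operatorname{Im}\lambda|\to\infty$, invert the Laplace
transform, and estimate the resulting oscillatory integrals. The scheme was
extended to higher regularities and general potentials in \cite{Wal24}, and we are
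not aware of a different proof of Theorem \ref{thm:strichartz}. None of these
steps occurs below. We do borrow from \cite{Don17,DonRao20,Wal22} the idea of
comparing with the free evolution and the scaling argument of Lemma
\ref{lem:free}. Section \ref{sec:nonlinear} is a condensed version of their
nonlinear argument, and we claim no novelty for it. For the stability of the ODE
blowup in stronger topologies and without symmetry, see Ostermann \cite{Ost24} and
Kadar and Li \cite{KadLi26}.

Taking the Fourier transform in space and separating the zones $s|\xi|\geq1$ and
$s|\xi|\leq1$ is a standard technique for wave equations with scale invariant time
dependent damping or mass, where it is used to study large times. We refer to
Wirth \cite{Wir04}, B\"ohme and Reissig \cite{BohRei12}, Ruzhansky and Wirth
\cite{RuzWir12}, and Inui and Mizutani \cite{InuMiz20}. A similar analysis of
Fourier modes is used near cosmological singularities, for instance by Li
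\cite{Li24}. What we add is the observation that, after restriction to the
lightcone, this technique produces both the rank one projection and the endpoint
estimates of Theorem \ref{thm:strichartz}.

\section{Similarity coordinates and the semigroup}
Consider the problem
\begin{equation}\label{eq:lin}
(\partial_s^2-\Delta)u=\frac{\kappa}{s^2}u\quad\text{on }(0,1]\times\R^d,\qquad
(u,-\partial_su)|_{s=1}=\Ff\in H^1\times L^2(\R^d).
\end{equation}
The coefficient is smooth and bounded on compact subintervals of $(0,1]$. By
iteration of Duhamel's formula, Eq.~\eqref{eq:lin} therefore inherits the
following standard properties from the free wave equation. It has a unique
solution with $(u,\partial_su)\in C((0,1],H^1\times L^2(\R^d))$, which depends
boundedly on $\Ff$, locally uniformly in $s$. The solution is radial if $\Ff$ is
radial, and smooth if $\Ff$ is smooth and compactly supported. Its restriction to
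$\{|x|<s\}$ depends only on the restriction of $\Ff$ to $\B^d_1$.

Fix a bounded extension operator $\Ef:\Hc\to H^1\times L^2(\R^d)$ with radial
values, for example the rotational average of any Sobolev extension. Given
$\ff\in\Hc$, let $u$ solve Eq.~\eqref{eq:lin} with $\Ff=\Ef\ff$ and put
\begin{equation}\label{eq:S}
\Sf(\tau)\ff(y):=\big(s^{\ell-1}u(s,sy),\,-s^\ell(\partial_su)(s,sy)\big),
\qquad s=e^{-\tau},\quad y\in\B^d_1.
\end{equation}
Any other extension of $\ff$ gives the same result. The relation $s=e^{-\tau}$ is
in force from now on.

\begin{lem}\label{lem:semigroup}
The family $\Sf$ is a strongly continuous semigroup on $\Hc$, and its generator
$\Lf$ is the closure of $\widehat\Lf$.
\end{lem}
\begin{proof}
Strong continuity follows from the continuity of $(u,\partial_su)$ and the strong
continuity of dilations on $H^1\times L^2(\R^d)$. For $a=e^{-\sigma}$, the function
$a^{\ell-1}u(as,ax)$ solves the equation in \eqref{eq:lin} with data that extend
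$\Sf(\sigma)\ff$. This gives $\Sf(\tau)\Sf(\sigma)=\Sf(\tau+\sigma)$.

Let $\Dc$ be the space of radial pairs that are smooth on $\overline{\B^d_1}$. It
is dense in $\Hc$. Using smooth compactly supported extensions, we see that $\Dc$
is invariant under $\Sf$. Differentiation of \eqref{eq:S} shows that
$\Dc\subset D(\Lf)$ and that $\Lf=\widehat\Lf$ on $\Dc$. A dense invariant
subspace of the domain of a generator is a core
\cite[Proposition II.1.7]{EngNag00}, so $\Lf$ is the closure of
$\widehat\Lf|_\Dc$. Finally, by dilation and mollification, $\Dc$ is dense in
$D(\widehat\Lf)$ for the $C^2\times C^1$ norm, which dominates the graph norm.
Hence the graphs of $\widehat\Lf$ and $\widehat\Lf|_\Dc$ have the same closure.
\end{proof}

\subsection{Estimates for the free equation}
Let $u_0$ solve $(\partial_s^2-\Delta)u_0=0$ with the same data $\Ff=\Ef\ff$ as
$u$, and set $\psi_0(\tau,y):=s^{\ell-1}u_0(s,sy)$.

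\begin{lem}\label{lem:free}
If $(p,q)$ is admissible, then
$\|\psi_0\|_{L^p(\R_+)L^q(\B^d_1)}\lesssim\|\ff\|_\Hc$.
\end{lem}
\begin{proof}
Since $\|\psi_0(\tau)\|_{L^q(\B^d_1)}=s^{1/p}\|u_0(s)\|_{L^q(\B^d_s)}$ and
$|d\tau|=ds/s$, the claim follows from the classical estimate
\[
\|u_0\|_{L^p(\R)L^q(\R^d)}\lesssim\|\Ff\|_{\dot H^1\times L^2(\R^d)}.
\]
For $p=\infty$ this is energy conservation and Sobolev embedding. For $p=2$ it is
\cite[Corollary 1.3]{KeeTao98} if $d\geq4$, and the radial endpoint estimate of
Klainerman and Machedon \cite{KlaMac93} if $d=3$.\footnote{With $t=1-s$ and
$r=|x|$, one has $u_0=\frac1{2r}\int_{t-r}^{t+r}h$, where
$h(\sigma)=(\sigma F_1(|\sigma|))'+\sigma F_2(|\sigma|)$. The estimate thus follows
from the $L^2$ bound for the Hardy--Littlewood maximal function and Hardy's
inequality.} H\"older's inequality gives the remaining pairs.
\end{proof}

\section{Analysis of the Fourier modes}\label{sec:ode}
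Let $k\geq0$ and let $w$ be a solution of
\begin{equation}\label{eq:ode}
w''(s)+k^2w(s)=\frac{\kappa}{s^2}w(s),\qquad 0<s\leq1.
\end{equation}
We write
\[
m:=\max\{1,k\},\qquad A:=m|w(1)|+|w'(1)|.
\]
The solution of $w_0''+k^2w_0=0$ with the same data at $s=1$ is
\[
w_0(s)=w(1)\cos(k(1-s))-w'(1)\frac{\sin(k(1-s))}{k},
\]
and on $(0,1]$ it satisfies
\begin{equation}\label{eq:w0}
|w_0|\leq \frac Am,\qquad|w_0'|\leq A.
\end{equation}
We first compare $w$ with $w_0$.

\begin{lem}\label{lem:high}
For $1/m\leq s\leq1$ we have
\[
m|w(s)|+|w'(s)|\lesssim A,\qquad|w(s)-w_0(s)|\lesssim\frac{A}{sm^2}.
\]
\end{lem}
\begin{proof}
If $k\leq1$, then $s=1$ and there is nothing to prove. Otherwise $m=k$, and we use
\[
w(s)=w_0(s)+\int_s^1\sin(k(\sigma-s))\frac{\kappa}{k\sigma^2}\,w(\sigma)\,d\sigma,
\qquad\int_s^1\frac{\kappa}{k\sigma^2}\,d\sigma\leq\frac{\kappa}{sk}\leq\kappa.
\]
Gronwall's inequality and \eqref{eq:w0} give $|w|\leq e^\kappa A/k$ on $[1/k,1]$.
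Inserting this into the integral and its derivative, we obtain
$k|w-w_0|+|w'-w_0'|\lesssim A/(sk)$. Both claims follow.
\end{proof}

In the remaining range we compare $w$ with $s^{-\ell}$.

\begin{lem}\label{lem:low}
The function $v(s):=s^\ell w(s)$ has a limit $b$ as $s\to0$. For $0<s\leq1/m$ we
have
\[
|v(s)|+|b|\lesssim Am^{-\ell-1},\qquad
|v(s)-b|+s|v'(s)|\lesssim Am^{-\ell-1}(sm)^2.
\]
\end{lem}
\begin{proof}
Put $s_0=1/m$ and $\beta=|v(s_0)|+s_0|v'(s_0)|$. Lemma \ref{lem:high} gives
$\beta\lesssim Am^{-\ell-1}$. Because $\kappa=\ell(\ell+1)$ and $2\ell=d$,
Eq.~\eqref{eq:ode} is equivalent to $(s^{-d}v')'=-k^2s^{-d}v$. Therefore
\[
v'(s)=(sm)^dv'(s_0)+k^2s^d\int_s^{s_0}\sigma^{-d}v(\sigma)\,d\sigma.
\]
With $V(s)=\max_{[s,s_0]}|v|$, this implies
\[
|v'(s)|\leq m^2s\,(\beta+V(s)),\qquad0<s\leq s_0.
\]
As $V$ is nonincreasing and $\int_0^{s_0}m^2s\,ds=\frac12$, integration yields
$V(s)\leq\beta+\frac12(\beta+V(s))$. Hence $V\leq3\beta$ and
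$|v'(s)|\leq4\beta m^2s$. In particular $b$ exists, $|b|\leq3\beta$, and
$|v(s)-b|\leq2\beta(sm)^2$.
\end{proof}

\section{Strichartz estimates}
We normalise the Fourier transform by
$F(x)=\int_{\R^d}e^{ix\cdot\xi}\widehat F(\xi)\,d\xi$. Let $\ff\in\Hc$, and let $u$
and $u_0$ be as in Section 2. Then $w=\widehat u(\cdot,\xi)$ solves
Eq.~\eqref{eq:ode} with
\[
k=|\xi|,\qquad w(1)=\widehat F_1(\xi),\qquad w'(1)=-\widehat F_2(\xi),
\]
and $w_0=\widehat u_0(\cdot,\xi)$. In this way $m,A,w,w_0,v$, and $b$ become even
functions of $\xi$, and Plancherel's theorem gives
\begin{equation}\label{eq:A}
\|A\|_{L^2(\R^d)}\lesssim\|\ff\|_\Hc.
\end{equation}
Since $|b|\lesssim Am^{-\ell-1}$ and $m^{-\ell-1}\in L^2(\R^d)$, the formula
\begin{equation}\label{eq:Lambda}
\Lambda\ff:=\int_{\R^d}b(\xi)\,d\xi,\qquad\Pf\ff:=(\Lambda\ff)\gf
\end{equation}
defines a bounded linear functional $\Lambda$ and a bounded operator $\Pf$ on
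$\Hc$. Errors will be measured by the weight
\begin{equation}\label{eq:theta}
\theta(z):=\min\{z,z^{-1}\}^{\frac12},\qquad\text{which satisfies}\qquad
\theta\leq1,\qquad\int_0^\infty\theta(z)\frac{dz}{z}=4.
\end{equation}
The next lemma is the heart of the proof.

\begin{lem}\label{lem:remainder}
The remainder $\Rc(\tau):=[\Sf(\tau)\ff]_1-\psi_0(\tau)-e^\tau\Lambda\ff$ satisfies
\[
\|\Rc(\tau)\|^2_{L^{q_*}(\B^d_1)}\lesssim
\int_{\R^d}A(\xi)^2\,\theta(e^{-\tau}m(\xi))\,d\xi,\qquad\tau\geq0.
\]
\end{lem}
\begin{proof}
Fix $\tau$ and split $\Rc(\tau)=\Rc_1+\Rc_2$, where
\[
\Rc_1(y):=s^{\ell-1}\int_{sm>1}e^{isy\cdot\xi}(w-w_0)\,d\xi
\]
is understood as a Fourier integral in $L^2(\R^d)$. On the domain of integration
we have $m=|\xi|$. The embedding $H^{7/4}(\R^d)\hookrightarrow L^{q_*}(\R^d)$ holds
for all $d\geq3$, because $\frac74>\frac32$. Together with Plancherel's theorem
and Lemma \ref{lem:high}, it yields
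\[
\|\Rc_1\|^2_{L^{q_*}(\R^d)}
\lesssim s^{-2}\int_{sm>1}(sm)^{\frac72}|w-w_0|^2\,d\xi
\lesssim\int_{sm>1}A^2(sm)^{-\frac12}\,d\xi,
\]
as required.

We bound $\Rc_2$ pointwise. Since $s^{\ell-1}w=s^{-1}v$ is even in $\xi$,
\[
\Rc_2(y)=\int_{sm\leq1}\frac{v\cos(sy\cdot\xi)-b}{s}\,d\xi
-\int_{sm\leq1}s^{\ell-1}e^{isy\cdot\xi}w_0\,d\xi-\int_{sm>1}\frac bs\,d\xi.
\]
For $|y|\leq1$ we have $|\cos(sy\cdot\xi)-1|\leq(sm)^2$. By Lemma \ref{lem:low} and
\eqref{eq:w0}, the three integrands are thus bounded by constant multiples of
\[
Am^{-\ell}(sm),\qquad Am^{-\ell}(sm)^{\ell-1},\qquad Am^{-\ell}(sm)^{-1},
\]
respectively. As $\ell-1\geq\frac12$, each of these is at most
$Am^{-\ell}\theta(sm)$ on its domain of integration. The Cauchy--Schwarz inequality
gives
\begin{equation}\label{eq:CS}
\left(\int_{\R^d}Am^{-\ell}\theta(sm)\,d\xi\right)^2
\leq\int_{\R^d}A^2\theta(sm)\,d\xi\int_{\R^d}\frac{\theta(sm)}{m^d}\,d\xi
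\lesssim\int_{\R^d}A^2\theta(sm)\,d\xi.
\end{equation}
In the last step we used polar coordinates and \eqref{eq:theta}, which bound the
second factor by $|\B^d_1|+4|\mathbb S^{d-1}|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strichartz}]
The first assertion is Lemma \ref{lem:semigroup}. By \eqref{eq:theta}, we have
$\theta\leq1$ and $\int_0^\infty\theta(e^{-\tau}m)\,d\tau\leq4$. Hence Lemma
\ref{lem:remainder}, Tonelli's theorem, and \eqref{eq:A} show that
\[
\|\Rc\|_{L^p(\R_+)L^{q_*}(\B^d_1)}\lesssim\|\ff\|_\Hc
\]
for $p=\infty$ and $p=2$, and so for all $p\in[2,\infty]$. On the ball, $q_*$ may
be replaced by any smaller exponent. Adding Lemma \ref{lem:free}, we find that
\begin{equation}\label{eq:main}
\big\|[\Sf(\tau)\ff]_1-e^\tau\Lambda\ff\big\|_{L^p_\tau(\R_+)L^q(\B^d_1)}
\lesssim\|\ff\|_\Hc
\end{equation}
for all admissible $(p,q)$.

The left-hand side of \eqref{eq:main} becomes infinite if $\Lambda\ff$ is replaced
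by any other scalar. A shift in $\tau$ therefore shows that
$\Lambda\Sf(\sigma)\ff=e^\sigma\Lambda\ff$. Moreover, $\widehat\Lf\gf=\gf$ implies
$\Sf(\tau)\gf=e^\tau\gf$, and so $\Lambda\gf=1$ for the same reason. Thus $\Pf$ is
a projection onto the span of $\gf$ with $\Sf(\tau)\Pf=\Pf\Sf(\tau)=e^\tau\Pf$.

Since $\Lambda(\I-\Pf)\ff=0$, estimate \eqref{eq:hom} is \eqref{eq:main} applied to
$(\I-\Pf)\ff$. By Minkowski's inequality, the left-hand side of \eqref{eq:inhom} is
at most
\[
\int_I\big\|[\Sf(\tau)(\I-\Pf)\hf(\sigma)]_1\big\|_{L^p_\tau(\R_+)L^q(\B^d_1)}
\,d\sigma,
\]
so \eqref{eq:inhom} follows from \eqref{eq:hom}.
\end{proof}

The spectral information from which \cite{Wal22} starts can be recovered
afterwards. We include it only to identify $\Pf$.

\begin{lem}\label{lem:energy}
We have $\|\Sf(\tau)(\I-\Pf)\ff\|_\Hc\lesssim\|\ff\|_\Hc$ for all $\tau\geq0$.
Consequently, $1$ is the only spectral point of $\Lf$ with positive real part, and
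$\Pf$ is its Riesz projection.
\end{lem}
\begin{proof}
By Plancherel's theorem and Lemma \ref{lem:high}, the frequencies $sm>1$ contribute
to $\Sf(\tau)\ff$ a term whose squared norm is
$\lesssim\int_{sm>1}(m^2|w|^2+|w'|^2)\,d\xi\lesssim\|\ff\|_\Hc^2$. Since
$-s^\ell w'=\ell s^{-1}v-v'$, the rest of $\Sf(\tau)\ff-e^\tau\Pf\ff$ equals
\[
\int_{sm\leq1}\left[\frac{v\cos(sy\cdot\xi)-b}{s}\,\gf
-\big(0,v'\cos(sy\cdot\xi)\big)\right]d\xi-\int_{sm>1}\frac bs\,\gf\,d\xi.
\]
By Lemma \ref{lem:low}, both integrands have $C^1(\overline{\B^d_1})$ norm
$\lesssim Am^{-\ell}\theta(sm)$, and \eqref{eq:CS} gives the bound. Hence $\Sf$ is
bounded on $\ker\Pf$, and the part of $\Lf$ in $\ker\Pf$ has its spectrum in the
closed left half-plane. On the range of $\Pf$, the operator $\Lf$ is the identity.
\end{proof}

\section{Nonlinear theory}\label{sec:nonlinear}
From now on $3\leq d\leq6$ and all functions are real valued. By \eqref{eq:main},
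$\Lambda$ is real on real data. Put $\alpha:=\frac{d+2}{d-2}$. The restriction on
$d$ ensures that $\alpha\geq2$ and $q_*\geq4$. The nonlinearity in the equation
for $\Phi$ is
\[
\Nf(\phi)=(0,N(\phi)),\qquad
N(z)=|c_d+z|^{\alpha-1}(c_d+z)-c_d^\alpha-\kappa z.
\]
The pairs $(2,q_*)$ and $(\alpha,2\alpha)$ are admissible. For an interval $J$, let
$\X(J)$ be the Banach space of radial functions on $J\times\B^d_1$ with finite norm
\[
\|\phi\|_{\X(J)}:=\|\phi\|_{L^2(J)L^{q_*}(\B^d_1)}
+\|\phi\|_{L^\alpha(J)L^{2\alpha}(\B^d_1)},
\]
and let $\X:=\X(\R_+)$.\footnote{In \cite{Wal22}, $\X$ is the completion of the
test functions. This makes a difference only for $d=3$, where it amounts to
replacing $L^\infty(\B^3_1)$ by $C(\overline{\B^3_1})$. Since $\Dc$ is dense in
$\Hc$, Theorem \ref{thm:strichartz} and the arguments below also hold with this
replacement.}

\begin{lem}\label{lem:N}
If $\phi$ and $\widetilde\phi$ have norm at most $R$ in $\X(J)$, then
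\[
\|\Nf(\phi)-\Nf(\widetilde\phi)\|_{L^1(J,\Hc)}
\lesssim(R+R^{\alpha-1})\|\phi-\widetilde\phi\|_{\X(J)}.
\]
\end{lem}
\begin{proof}
As $\kappa=\alpha c_d^{\alpha-1}$ and $\alpha\geq2$, we have
$|N'(z)|\lesssim|z|+|z|^{\alpha-1}$. With $\eta=|\phi|+|\widetilde\phi|$, it follows
that
$|N(\phi)-N(\widetilde\phi)|\lesssim(\eta+\eta^{\alpha-1})|\phi-\widetilde\phi|$. By
H\"older's inequality, the $L^1L^2$ norm of the right-hand side is at most
\[
\|\eta\|_{L^2L^4}\|\phi-\widetilde\phi\|_{L^2L^4}
+\|\eta\|^{\alpha-1}_{L^\alpha L^{2\alpha}}
\|\phi-\widetilde\phi\|_{L^\alpha L^{2\alpha}}.
\]
It remains to use $q_*\geq4$.
\end{proof}

By \eqref{eq:Phi}, the initial value of $\Phi$ is
\[
\uf_T(y):=\big(T^{\ell-1}f(Ty)-c_d,\ T^\ell g(Ty)-(\ell-1)c_d\big).
\]

\begin{defi}\label{def:sol}
A function $u$ on $\Gamma_T$ is a solution of Eq.~\eqref{eq:nlw} if the first
component $\phi$ of \eqref{eq:Phi} lies in $\X$ and satisfies
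\begin{equation}\label{eq:duhamel}
\phi(\tau)=[\Sf(\tau)\uf]_1
+\int_0^\tau[\Sf(\tau-\sigma)\Nf(\phi(\sigma))]_1\,d\sigma
\end{equation}
with $\uf=\uf_T$.
\end{defi}

For $\phi\in\X$ and $\uf\in\Hc$, define the number
\[
\Cc(\phi,\uf):=\Lambda\uf+\int_0^\infty e^{-\sigma}\Lambda\Nf(\phi(\sigma))\,d\sigma.
\]
Subtracting $e^\tau\Cc(\phi,\uf)$ from the right-hand side of \eqref{eq:duhamel}
leaves
\begin{align*}
K_\uf(\phi)(\tau):={}&[\Sf(\tau)(\I-\Pf)\uf]_1
+\int_0^\tau[\Sf(\tau-\sigma)(\I-\Pf)\Nf(\phi(\sigma))]_1\,d\sigma\\
&-\int_\tau^\infty e^{\tau-\sigma}\Lambda\Nf(\phi(\sigma))\,d\sigma.
\end{align*}
Theorem \ref{thm:strichartz} controls the first two terms and Young's inequality
controls the third. Thus $K_\uf$ maps $\X$ into itself, and
\begin{equation}\label{eq:K}
\|K_\uf(\phi)-K_{\widetilde\uf}(\widetilde\phi)\|_\X
\lesssim\|\uf-\widetilde\uf\|_\Hc
+\|\Nf(\phi)-\Nf(\widetilde\phi)\|_{L^1(\R_+,\Hc)}.
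\end{equation}
Since $e^\tau\notin\X$, a function $\phi\in\X$ satisfies \eqref{eq:duhamel} if and
only if $K_\uf(\phi)=\phi$ and $\Cc(\phi,\uf)=0$. This is the form in which
solutions are defined in \cite{Wal22}.

\begin{lem}\label{lem:fixed}
There is an $\varepsilon>0$ such that $K_\uf$ has a fixed point $\phi_\uf\in\X$
whenever $\|\uf\|_\Hc\leq\varepsilon$. These fixed points satisfy
$\phi_{\mathbf 0}=0$ and
$\|\phi_\uf-\phi_{\widetilde\uf}\|_\X\lesssim\|\uf-\widetilde\uf\|_\Hc$.
\end{lem}
\begin{proof}
By \eqref{eq:K} and Lemma \ref{lem:N}, there are $C,R>0$ such that
\[
\|K_\uf(\phi)-K_{\widetilde\uf}(\widetilde\phi)\|_\X
\leq C\|\uf-\widetilde\uf\|_\Hc+\tfrac12\|\phi-\widetilde\phi\|_\X
\]
on the closed ball of radius $R$ in $\X$. Take $\varepsilon=R/(2C)$. As
$K_{\mathbf 0}(0)=0$, the map $K_\uf$ is then a contraction of this ball into
itself. The displayed inequality, applied to two fixed points, gives the Lipschitz
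bound.
\end{proof}

\begin{lem}\label{lem:unique}
For each $\uf\in\Hc$, Eq.~\eqref{eq:duhamel} has at most one solution in $\X$.
\end{lem}
\begin{proof}
Suppose that $\phi\neq\widetilde\phi$ are solutions, and let $\tau_0\geq0$ be
maximal such that they agree almost everywhere on $[0,\tau_0]$. Put
$J=[\tau_0,\tau_0+h]$ with $0<h\leq1$. From \eqref{eq:main} we have
$\|[\Sf(\cdot)\ff]_1\|_{\X([0,1])}\lesssim\|\ff\|_\Hc$. Minkowski's inequality and
Lemma \ref{lem:N} therefore give
\[
\|\phi-\widetilde\phi\|_{\X(J)}
\lesssim(R_h+R_h^{\alpha-1})\|\phi-\widetilde\phi\|_{\X(J)},\qquad
R_h:=\|\phi\|_{\X(J)}+\|\widetilde\phi\|_{\X(J)}.
\]
Since $R_h\to0$ as $h\to0$, the solutions agree on $J$ for small $h$. This
contradicts the choice of $\tau_0$.
\end{proof}

It remains to choose the blowup time.

\begin{proof}[Proof of Theorem \ref{thm:stability}]
Take $\delta_0=\frac12$, and set $\vf=(f,g)-u^1[0]$ and $\gamma=\delta/\sqrt M$.
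Note that $\gamma<\delta$ and $\gamma^2\leq\delta/M=\gamma/\sqrt M$. For
$|T-1|\leq\gamma$, a Taylor expansion gives
\begin{align*}
\uf_T&=\big(T^{\ell-1}v_1(T\,\cdot),\,T^\ell v_2(T\,\cdot)\big)
+c_d\big(T^{\ell-1}-1,\,(\ell-1)(T^\ell-1)\big)\\
&=(\ell-1)c_d(T-1)\gf+O(\gamma/\sqrt M)
\end{align*}
in $\Hc$. The map $T\mapsto\uf_T\in\Hc$ is continuous, as one sees by extending
$\vf$ to $\R^d$ and using the strong continuity of dilations.

In particular $\|\uf_T\|_\Hc\lesssim\gamma\leq M^{-1/2}$. For large $M$, Lemma
\ref{lem:fixed} thus provides fixed points $\phi_T:=\phi_{\uf_T}$, which depend
continuously on $T$ and satisfy $\|\phi_T\|_\X\lesssim\gamma$. After enlarging $M$,
we have $\|\phi_T\|_\X\leq\delta$. Lemma \ref{lem:N} shows that
$\|\Nf(\phi_T)\|_{L^1(\R_+,\Hc)}\lesssim\gamma^2$ and that $\Cc(\phi_T,\uf_T)$ is
continuous in $T$. Since $\Lambda\gf=1$,
\[
\Cc(\phi_T,\uf_T)=(\ell-1)c_d(T-1)+O(\gamma/\sqrt M).
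\]
If $M$ is large, depending only on $d$, this has opposite signs at $T=1-\gamma$ and
$T=1+\gamma$. Hence it vanishes at some $T$ in between.

For this $T$, the function $\phi_T$ satisfies \eqref{eq:duhamel} and so defines a
solution $u$ in $\Gamma_T$, which is unique by Lemma \ref{lem:unique}. Finally,
\[
\|\phi_T(\tau)\|^2_{L^{q_*}(\B^d_1)}
=(T-t)\|u(t,\cdot)-u^T(t)\|^2_{L^{q_*}(\B^d_{T-t})},\qquad d\tau=\frac{dt}{T-t}.
\]
The integral in \eqref{eq:stab} therefore equals
$\|\phi_T\|^2_{L^2(\R_+)L^{q_*}(\B^d_1)}\leq\delta^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BohRei12}
C.~B\"ohme and M.~Reissig.
\newblock A scale-invariant Klein--Gordon model with time-dependent potential.
\newblock {\em Ann. Univ. Ferrara}, 58:229--250, 2012.

\bibitem{Don17}
R.~Donninger.
\newblock Strichartz estimates in similarity coordinates and stable blowup for the
critical wave equation.
\newblock {\em Duke Math. J.}, 166(9):1627--1683, 2017.

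\bibitem{DonRao20}
R.~Donninger and Z.~Rao.
\newblock Blowup stability at optimal regularity for the critical wave equation.
\newblock {\em Adv. Math.}, 370:107219, 2020.

\bibitem{EngNag00}
K.-J. Engel and R.~Nagel.
\newblock {\em One-parameter semigroups for linear evolution equations}.
\newblock Graduate Texts in Mathematics 194. Springer, 2000.

\bibitem{InuMiz20}
T.~Inui and H.~Mizutani.
\newblock Scattering and asymptotic order for the wave equations with the
scale-invariant damping and mass.
\newblock arXiv:2004.03832, 2020.

\bibitem{KadLi26}
I.~Kadar and W.~Li.
\newblock Scattering and stability for ODE-type blow-up surfaces for focusing
nonlinear wave equations.
\newblock arXiv:2602.02715, 2026.

\bibitem{KeeTao98}
M.~Keel and T.~Tao.
\newblock Endpoint Strichartz estimates.
\newblock {\em Amer. J. Math.}, 120(5):955--980, 1998.

\bibitem{KlaMac93}
S.~Klainerman and M.~Machedon.
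\newblock Space-time estimates for null forms and the local existence theorem.
\newblock {\em Comm. Pure Appl. Math.}, 46(9):1221--1268, 1993.

\bibitem{Li24}
W.~Li.
\newblock Scattering towards the singularity for the wave equation and the
linearized Einstein--scalar field system in Kasner spacetimes.
\newblock Preprint, 2024.

\bibitem{Ost24}
M.~Ostermann.
\newblock Stable blowup for focusing semilinear wave equations in all dimensions.
\newblock arXiv:2304.08187, 2023.

\bibitem{RuzWir12}
M.~Ruzhansky and J.~Wirth.
\newblock Asymptotic behaviour of solutions to hyperbolic partial differential
equations.
\newblock arXiv:1203.3853, 2012.

\bibitem{Wal22}
D.~Wallauch.
\newblock Strichartz estimates and blowup stability for energy critical nonlinear
wave equations.
\newblock arXiv:2204.03388, 2022.

\bibitem{Wal24}
D.~Wallauch.
\newblock On Strichartz estimates and optimal blowup stability of supercritical
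wave equations.
\newblock arXiv:2411.15939, 2024.

\bibitem{Wir04}
J.~Wirth.
\newblock Solution representations for a wave equation with weak dissipation.
\newblock {\em Math. Methods Appl. Sci.}, 27(1):101--124, 2004.

\end{thebibliography}

\end{document}
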